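\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{{\mathbb{S}^{N-1}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\Large \bf \sffamily The critical contrast for the homogenization\\[1mm]
of forced fractional mean curvature flows}
\bigskip

{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote} \footnotesize
\noindent \textsc{Abstract.}
We study the large scale motion of a front driven by its fractional mean curvature of order
$\alpha\in(0,1)$ and by a positive periodic force $c$. For the classical curvature, Caffarelli and
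Monneau proved that such a motion always homogenizes in the plane. We show that this is false for
every $\alpha$, and that homogenization does hold, in every dimension, as long as the contrast
$\max c/\min c$ stays below a critical value larger than $1$. In the plane, we prove that the critical
contrast is asymptotic to $1/(1-\alpha)$ as $\alpha\to1$.
\end{quote}
\vspace{5mm}

\section{Introduction}

This paper deals with non-local fronts in a periodic medium. We consider sets of $\R^N$, $N\ge2$, whose
boundary moves with the outer normal velocity
\begin{equation}\label{law}
V = c(x/\eps)-\eps^\alpha H ,
\end{equation}
where $c$ is positive and periodic and $H$ is the fractional mean curvature of order $\alpha\in(0,1)$.
The law \emph{homogenizes} if, as $\eps\to0$, the front moves with a velocity that depends only on its
normal. We ask when this happens, and in particular whether the positivity of $c$ is enough in the plane.

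\subsection{Motivation and existing results}

\subsubsection*{Forced mean curvature flow}

For the classical mean curvature, the law \eqref{law} is a standard model for phase boundaries and
dislocation lines in a heterogeneous material \cite{cb}. Lions and Souganidis \cite{ls} proved
homogenization when $c^2>(N-1)|Dc|$. Weak forces are treated in \cite{dky}, laminar media in
\cite{cls,cn} and random media in \cite{ac,fi}.

Caffarelli and Monneau \cite{cm} settled the role of positivity. If $N=2$, every positive Lipschitz
periodic force homogenizes. If $N\ge3$, the front can emit long \emph{fingers} which travel faster than the
rest of it, and homogenization can fail. Gao and Kim \cite{gk} described the general situation by means of
a head speed and a tail speed.

\subsubsection*{Non-local fronts}

The line tension of a dislocation is a local approximation of a long range self-interaction. A singular
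interaction kernel leads to the fractional mean curvature, whose level set flow with a driving force was
constructed by Imbert \cite{imbert}; see also \cite{cs}.

The homogenization of non-local dislocation models has been studied for a density of lines
\cite{imr,fim,mp,pv}. For a single interface, the static problem was treated recently by Dipierro, Novaga,
Valdinoci and Villa \cite{dnvv}. To our knowledge, it was not known whether the planar theorem of \cite{cm}
has a counterpart for \eqref{law}.

\subsection{A critical contrast}

Let $a=\min c$ and $b=\max c$. We call $b/a$ the \emph{contrast} of the medium. Let $\Theta_N(\alpha)$ be
the infimum of the contrasts of the media that do not homogenize. We prove three results.
\begin{itemize}
\item $\Theta_N(\alpha)<+\infty$ for all $N\ge2$ and all $\alpha$ (Theorem~\ref{thm:fail}). Hence the planar
theorem of \cite{cm} is false for every fractional order.
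\item $\Theta_N(\alpha)>1$ (Theorem~\ref{thm:small}). Hence a small contrast is enough for homogenization,
whatever the period and the Lipschitz constant of $c$.
\item In the plane (Theorem~\ref{thm:plane}),
$$
\lim_{\alpha\to1}\,(1-\alpha)\,\Theta_2(\alpha)=1 .
$$
\end{itemize}

The last value has a geometric meaning. We normalize $H$ so that a disc of radius $r$ has curvature
$r^{-\alpha}$. A strip of half-width $r$ then has curvature $hr^{-\alpha}$, where $h>0$ and $h\sim1-\alpha$
as $\alpha\to1$. Think of a finger of half-width $r$. Its walls can be at rest if $a<hr^{-\alpha}$, and its
tip advances if $b>r^{-\alpha}$. The two conditions are compatible when $b/a>1/h$. Theorem~\ref{thm:plane}
says that, to leading order, no periodic medium does better than this straight channel.

\subsubsection*{Comments and related works}

The proof in \cite{cm} rests on a geometric argument specific to planar curves. In the non-local case a
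thin connected set need not spread, so its thickness has to be estimated. \emph{The main difficulty is that
this estimate must be sharp and must not depend on the Lipschitz constant of $c$.} We obtain it by showing
that the slow part of the front creates small discs which the fast part never enters. These discs then
serve as point obstacles.

Several ideas come from earlier work. Fingers in laminar media appear in \cite{cm,cn,gk}. The first step
of Proposition~\ref{prop:alt} is a non-local version of the head and tail bounds of \cite{gk}.
Lemma~\ref{lem:ball} is related to the density and clean ball estimates of Caffarelli, Roquejoffre and Savin
\cite{crs}. Barriers made of arcs joining obstacles are used in pinning theory \cite{dds,cdo}.

We do not compute $\Theta_N(\alpha)$ for a fixed $\alpha$, nor its asymptotic behaviour when $N\ge3$.
\bigskip

\noindent \textbf{Organization of the article.}
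Section~\ref{sec:prelim} contains the assumptions and the facts about viscosity solutions that we need.
The counterexample is built in Section~\ref{sec:fail}. In Section~\ref{sec:small}, we describe what a
failure of homogenization implies and we treat small contrasts. The planar asymptotics are proved in
Section~\ref{sec:plane}.
\medskip

\noindent \textbf{Notation.} $B_r(x)$ is the open ball of radius $r$ and center $x$, and $B_r=B_r(0)$. We
write $A^c$, $|A|$ and $\un_A$ for the complement, the Lebesgue measure and the indicator function of $A$.
If $p\ne0$, then $\hat p=p/|p|$. The time slices of sets $\cE,\cK\subset\R\times\R^N$ are written $E_t,K_t$.
The letter $C$ stands for positive constants that depend only on $N$.

\section{Preliminaries}\label{sec:prelim}

This section fixes the setting and gives the contact inequality on which all the proofs rely.

\subsection{Assumptions}

\begin{itemize}
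\item[(A1)] The force $c:\R^N\to(0,+\infty)$ is Lipschitz continuous and $\ell\Z^N$-periodic for some
$\ell>0$. We set $a=\min c$ and $b=\max c$.
\item[(A2)] The initial datum $u_0$ is bounded and Lipschitz continuous.
\item[(A3)] The singular measure is $\nu(dz)=\gamma|z|^{-N-\alpha}dz$, with $\alpha\in(0,1)$ and
$$
\gamma=\alpha2^\alpha\Big(\int_{\S\cap\{\omega_N>0\}}\omega_N^{-\alpha}\,d\omega\Big)^{-1}.
$$
\end{itemize}
In particular $C^{-1}\alpha(1-\alpha)\le\gamma\le C\alpha(1-\alpha)$ and
$\nu(B_r^c)\le C(1-\alpha)r^{-\alpha}$.

\subsection{Fractional mean curvature}

Let $A$ be a Borel set. Assume that, near $x$, it is contained in $\{\psi\ge0\}$, where $\psi$ is smooth,
$\psi(x)=0$ and $D\psi(x)\ne0$. With $\Pi=\{z: D\psi(x)\cdot z>0\}$, we set
\begin{equation}\label{defH}
H[x,A]=\nu\big(\Pi\setminus(A-x)\big)-\nu\big((A-x)\setminus\Pi\big)\in(-\infty,+\infty].
\end{equation}
If $A'\subset A$, then
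\begin{equation}\label{mono}
H[x,A']=H[x,A]+\nu\big((A\setminus A')-x\big).
\end{equation}
By the choice of $\gamma$, a ball of radius $r$ has curvature $r^{-\alpha}$ and its complement has curvature
$-r^{-\alpha}$.

When $N=2$, the strip $\{|x_2|<1\}$ has curvature
$$
h=\nu\{z_2<-2\}=\int_{-\pi/2}^{\pi/2}\cos^\alpha\omega\,d\omega\Big/\int_{-\pi/2}^{\pi/2}\cos^{-\alpha}\omega\,d\omega
\ \in(0,1).
$$
We keep this value of $h$ in every dimension. For $N=2$, the explicit formulas give
\begin{equation}\label{hgamma}
\gamma\le\alpha h,\qquad \gamma\le1-\alpha,\qquad
\lim_{\alpha\to1}\frac{h}{1-\alpha}=\lim_{\alpha\to1}\frac{\gamma}{1-\alpha}=1 .
\end{equation}

\subsection{Viscosity solutions and subflows}

Let $\kappa[x,u]=-H[x,\{u\ge u(x)\}]$. The level set form of \eqref{law} is
\begin{equation}\label{eq:eps}
\partial_tu^\eps=\big(c(x/\eps)+\eps^\alpha\kappa[x,u^\eps]\big)|Du^\eps|,\qquad u^\eps(0,\cdot)=u_0 .
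\end{equation}
The function $u^\eps(\eps t,\eps x)$ solves
\begin{equation}\label{eq:one}
\partial_tu=\big(c(x)+\kappa[x,u]\big)|Du| .
\end{equation}

We use \cite[Definition~2]{imbert}. A bounded upper semi-continuous function $u$ is a \emph{subsolution} of
\eqref{eq:one} if the following holds whenever $\phi$ is smooth and $u-\phi$ attains at $(t,x)$ its maximum
over $B_\delta(t,x)$. If $D\phi(t,x)=0$, then $\partial_t\phi(t,x)\le0$. If $D\phi(t,x)\ne0$, then
\begin{equation}\label{sub}
\partial_t\phi(t,x)\le\big(c(x)-H[x,A_\delta]\big)|D\phi(t,x)| ,
\end{equation}
where $A_\delta$ coincides with $\{\phi(t,\cdot)\ge\phi(t,x)\}$ in $B_\delta(x)$ and with
$\{u(t,\cdot)\ge u(t,x)\}$ outside. A function $u$ is a \emph{supersolution} if $-u$ is a subsolution for the
force $-c$.

The next facts hold for every bounded Lipschitz force. They are Theorems~1--3, the estimate in the proof of
Theorem~3, and Proposition~3 of \cite{imbert}.
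\begin{itemize}
\item[(P1)] Problem \eqref{eq:eps} has a unique bounded continuous solution. If $\psi\in C^2_b(\R^N)$, then
$\psi+Mt$ and $\psi-Mt$ are a super- and a subsolution for some $M$ independent of $\eps\le1$.
\item[(P2)] If $u$ is a subsolution, $v$ is a supersolution and $u(0,\cdot)\le u_0\le v(0,\cdot)$ with $u_0$
as in (A2), then $u\le v$.
\item[(P3)] The relaxed upper limit of a bounded sequence of subsolutions is a subsolution. So is the upper
semi-continuous envelope of the supremum of a bounded family of subsolutions.
\item[(P4)] The composition of a subsolution with a non-decreasing upper semi-continuous function is a
subsolution.
\end{itemize}

\begin{defi}[Homogenization]
The force $c$ \emph{homogenizes} if there is a continuous function $\bar c:\S\to[a,b]$ such that, for every
$u_0$ satisfying (A2), $u^\eps$ converges locally uniformly to the viscosity solution of
\begin{equation}\label{eq:eff}
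\partial_tu=\bar c(-\widehat{Du})\,|Du|,\qquad u(0,\cdot)=u_0 .
\end{equation}
The \emph{critical contrast} $\Theta_N(\alpha)$ is the infimum of $b/a$ over the forces that satisfy (A1) and
do not homogenize.
\end{defi}

We say that a closed set $\cE\subset\R\times\R^N$ is a \emph{$c$-subflow} if $\un_\cE$ is a subsolution of
\eqref{eq:one} on $\R\times\R^N$. We use this notion for the forces $c$ and $-c$.

\begin{lem}[Contact points]\label{lem:contact}
Let $\cE$ be a $c$-subflow, with $c$ of any sign, and let $(t_0,x_0)\in\cE$.
\begin{itemize}
\item[(i)] The point $(t_0,x_0)$ is a limit of points of $\cE$ with $t<t_0$.
\item[(ii)] The set $\cE'=\cE\cap\{t\le t_0\}$ is a $c$-subflow.
\item[(iii)] Let $\psi$ be smooth, with $\psi(t_0,x_0)=0$ and $D\psi(t_0,x_0)\ne0$. If
$\cE'\subset\{\psi\ge0\}$ near $(t_0,x_0)$, then
$$
\frac{\partial_t\psi}{|D\psi|}(t_0,x_0)+H[x_0,E_{t_0}]\le c(x_0).
$$
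\end{itemize}
\end{lem}
\begin{proof}
If (i) fails, then $\un_\cE-(1+t-t_0)$ has a local maximum at $(t_0,x_0)$, and we get $1\le0$.

Let $g(t)$ be smooth, bounded and non-decreasing, zero for $t\le t_0$ and positive for $t>t_0$. Then
$\un_\cE-kg$ is a subsolution for all $k\ge0$. By (P4), so is its positive part. The relaxed upper limit of
these positive parts as $k\to\infty$ is $\un_{\cE'}$, and (ii) follows from (P3).

For (iii), apply \eqref{sub} to $\un_{\cE'}$ and $\phi=1+\psi$. As $\delta\to0$, the sets $A_\delta$ decrease
to $E_{t_0}$, and both terms of \eqref{defH} converge monotonically.
\end{proof}

We will often argue by \emph{first contact}. Let $U_t$ be a fixed bounded open set, or an open ball whose
center and radius are affine in $t$. Assume that $E_t$ misses $\overline{U_t}$ at some time and meets it at a
later time. Let $t_0$ be the first time at which they meet. By (i), $E_t\cap U_t=\emptyset$ up to time $t_0$
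included, so that $E_{t_0}$ contains a point $x\in\partial U_{t_0}$. If $U_t$ is a ball whose boundary moves
with speed at most $\sigma$, then (iii) gives
\begin{equation}\label{first}
H[x,E_{t_0}]\le c(x)+\sigma .
\end{equation}
The ball may start from a single point.

\section{Failure of homogenization}\label{sec:fail}

We construct a laminar medium in which fingers outrun the rest of the front.

\begin{thm}[Counterexample]\label{thm:fail}
Let $N\ge2$ and $\alpha\in(0,1)$. There are a smooth positive periodic force $c=c(x_2)$ with
$$
\frac ba\le\frac{1+C_0h^{1/3}}{h},
$$
where $C_0$ is an absolute constant, and a smooth datum $u_0$ satisfying (A2), such that $u^\eps$ does not
converge locally uniformly along any sequence $\eps\to0$.
\end{thm}
\begin{proof}
The curvature of a cylinder $A\times\R^{N-2}$ is a fixed positive multiple of the planar curvature of $A$.
Multiplying the force and all the speeds below by this factor, we reduce the problem to $N=2$.

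Let $\eta=h^{1/3}/10$ and $\mu=\eta/4$. Define $f(\xi)=1+\log(1+e^{-\mu\xi})$ and $p=-f'$. Then
\begin{equation}\label{fprop}
p=\mu(1-e^{1-f})\in(0,\mu),\qquad f''=\mu\,p\,e^{1-f}\in(0,\mu p).
\end{equation}
We use the following estimate, whose proof is given afterwards.

\begin{lem}[Curvature of a flaring strip]\label{lem:flare}
The set $O^*=\{|x_2|<f(x_1)\}$ satisfies, at each boundary point $x$,
$$
H[x,O^*]\ge\frac{h}{f(x_1)}-\eta h-\eta\,p(x_1).
$$
\end{lem}

We set
$$
w=2\eta+\frac{64h}{\eta^2},\qquad v=w+\eta,\qquad a=(1-3\eta)h,\qquad b=v+\frac1{1-\eta}.
$$
The ratio $b/a$ obeys the announced bound. Given a large number $L$, we take $c=c(x_2)$ smooth and
$2L$-periodic, with values in $[a,b]$, equal to $b$ if $|x_2|\le1-\eta$ and to $a$ if
$\dist(x_2,2L\Z)\ge1$.
\medskip

\emph{A supersolution with speed $w$.} Let $\chi$ be even, $2$-periodic, $1$-Lipschitz and smooth outside
$2\Z$, with $\chi(y)=|y|$ for $|y|\le\frac12$ and $\frac12\le\chi\le1$ on $[\frac12,\frac32]$. Put
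$\chi_L(y)=L\chi(y/L)$, choose $M>0$ with $f(-M)>L$, and let
$$
\psi(t,x)=f(x_1-M-wt)-\chi_L(x_2),\qquad O_t=\{\psi(t,\cdot)>0\}.
$$
On $\partial O_t$ we have $\chi_L=f>1$. Hence this boundary is smooth and $c=a$ on it. Its normal velocity is
$V=wp/|D\psi|\ge wp/2$. We claim that $V+H[x,O_t]\ge a$ on $\partial O_t$ if $L$ is large.

Assume first that $f\le L/4$ at $x$. In $B_{L/4}(x)$, the set $O_t$ coincides with a translate of $O^*$. We
may assume that $\nu(B_{L/4}^c)\le\eta h$. Then Lemma~\ref{lem:flare} and \eqref{fprop} give
$$
V+H[x,O_t]\ge h\Big(\frac1f-2\eta+\frac8\eta\,(1-e^{1-f})\Big).
$$
If $f\le1+\eta$, the right hand side is at least $(1-3\eta)h$. If $f\ge1+\eta$, it is at least
$(4-2\eta)h$, because $1-e^{-\eta}\ge\eta/2$.

Assume now that $f\ge L/4$ at $x$. Then $V\ge2h$ and $|D\psi|\ge\mu/2$ at $x$, while $|D^2\psi|\le C/L$ in
$B_{L/8}(x)$. So $O_t$ has an exterior tangent disc of radius $\mu L/C$ at $x$, and $H[x,O_t]\ge-h$ for large
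$L$. The claim is proved. By \eqref{mono}, it implies that $\un_{O_t}$ is a supersolution of \eqref{eq:one}.
\medskip

\emph{A subsolution with speed $v$.} Let $D_t$ be the closed $(1-\eta)$-neighbourhood of the half-line
$(-\infty,vt-1-1/\eps]\times\{0\}$. At each boundary point it contains a tangent disc of radius $1-\eta$, and
its normal velocity is at most $v$. Since $c=b\ge v+(1-\eta)^{-\alpha}$ on $D_t$, the function $\un_{D_t}$ is a
subsolution of \eqref{eq:one}. So are its translates by $\{0\}\times2L\Z$.
\medskip

\emph{Conclusion.} Let $u_0=u_0(x_1)$ be smooth and non-increasing, equal to $1$ for $x_1\le-1$ and to $0$
for $x_1\ge0$. By (P2), the function $u^\eps(\eps t,\eps x)$ lies above these subsolutions and below
$\un_{O_t}$. Therefore
\begin{align*}
u^\eps(t,x)&=1\quad\text{if } x_2\in2\eps L\Z\ \text{ and }\ x_1\le vt-1-\eps,\\
u^\eps(t,x)&=0\quad\text{if } x_2\in\eps L+2\eps L\Z\ \text{ and }\ x_1\ge wt+\eps M .
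\end{align*}
Both values are thus taken at distance $O(\eps)$ from each point of the non-empty open set
$\{wt<x_1<vt-1\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flare}]
By symmetry, we take $x=(\xi,f(\xi))$. Let $g(\zeta)=f(\xi+\zeta)-f(\xi)-f'(\xi)\zeta$. From \eqref{fprop} we
get $0\le g(\zeta)\le\mu|\zeta|$ for all $\zeta$, and $g(\zeta)\le\mu p(\xi)\zeta^2$ for $|\zeta|\le1$. The
part of $O^*$ above the tangent line at $x$ lies between this line and the graph of $f$. By \eqref{hgamma},
the second term of \eqref{defH} is thus at most
$$
\gamma\int_\R\frac{g(\zeta)}{|\zeta|^{2+\alpha}}\,d\zeta
\le2\gamma\mu\Big(\frac{p}{1-\alpha}+\frac1\alpha\Big)\le2\mu(p+h).
$$
The set $\Pi\setminus(O^*-x)$ contains $\{z_2<-2f(\xi)-\mu|z_1|\}$. By scaling, the first term of
\eqref{defH} is at least
$$
f^{-\alpha}\Big(h-\gamma\mu\int_\R\frac{|\zeta|\,d\zeta}{(\zeta^2+4)^{1+\alpha/2}}\Big)
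\ge f^{-\alpha}h(1-2\mu)\ge\frac hf-2\mu h .
$$
The lemma follows since $4\mu=\eta$.
\end{proof}

\section{Homogenization for small contrasts}\label{sec:small}

We first show that a failure of homogenization produces two ancient subflows that never meet. We then
derive a lower bound on the contrast.

\subsection{Heads and tails}

\begin{prop}[Separation of the head and the tail]\label{prop:alt}
Assume that $c$ satisfies (A1) and does not homogenize. Then there are a $c$-subflow $\cE$, a non-empty
$(-c)$-subflow $\cK$, a point $y\in E_0$, a direction $e\in\S$ and a speed $v>a$ such that
\begin{equation}\label{head}
E_t\subset\{x:(x-y)\cdot e\le vt\}\ \text{ for } t\le0,\qquad E_t=\emptyset\ \text{ for } t>0,
\end{equation}
and such that the sets
$$
S=\bigcup_tE_t,\qquad K=\bigcup_t\bigcup_{z\in\ell\Z^N}(K_t+z)
$$
are disjoint. Moreover, with $F=\overline K$,
\begin{equation}\label{tipwall}
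0\le H[y,E_0]<b-a,\qquad H[x,F]\le-a ,
\end{equation}
the last inequality being valid at every $x\in F$ at which $H[x,F]$ is defined.
\end{prop}
\begin{proof}
Let $\cA^+$ be the set of pairs $(e,v)\in\S\times\R$ for which \eqref{head} holds for some $c$-subflow $\cE$
and some $y\in E_0$. Let $\cA^-$ be the set of pairs $(e,v)$ for which there are a $(-c)$-subflow $\cK$ and a
point $y'\in K_0$ such that
$$
K_t\subset\{x:(x-y')\cdot e\ge vt\}\ \text{ for } t\le0,\qquad K_t=\emptyset\ \text{ for } t>0.
$$
Lemma~\ref{lem:contact}(iii) gives $v\le b-H[y,E_0]\le b$ on $\cA^+$, and similarly $v\ge a$ on $\cA^-$. After
a lattice translation, $y$ and $y'$ lie in a fixed cell. Hence $\cA^+$ and $\cA^-$ are closed, by (P3).
\medskip

\emph{Step 1: there are $(e,v)\in\cA^+$ and $(e,v')\in\cA^-$ with $v>v'$.} Assume the contrary, and set
$$
v^+(e)=\max\big(a,\sup\{v:(e,v)\in\cA^+\}\big),\qquad
v^-(e)=\min\big(b,\inf\{v:(e,v)\in\cA^-\}\big).
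$$
Then $v^+\le v^-$, the function $v^+$ is upper semi-continuous and $v^-$ is lower semi-continuous. By Hahn's
interpolation theorem, there is a continuous function $\bar c$ with $v^+\le\bar c\le v^-$. We show that $c$
homogenizes with this speed.

Let $\bar u$ be the relaxed upper limit of $u^\eps$. Assume that $\bar u-\phi$ has a strict local maximum at
$(t_0,x_0)$, with $t_0>0$. Along a sequence $\eps\to0$, the function $u^\eps-\phi$ attains its maximum over a
fixed neighbourhood of $(t_0,x_0)$ at points $(t_\eps,x_\eps)\to(t_0,x_0)$. Write
$x_\eps/\eps=z_\eps+y_\eps$ with $z_\eps\in\ell\Z^N$ and, along a subsequence, $y_\eps\to y$. By (P4), the
indicator function of
$$
\big\{(t,x): u^\eps(t_\eps+\eps t,\eps z_\eps+\eps x)\ge u^\eps(t_\eps,x_\eps)\big\}
$$
is a subsolution of \eqref{eq:one} for $t>-t_\eps/\eps$. By (P3), the upper limit $\cE$ of these sets is a
$c$-subflow. It contains $(0,y)$. The maximum property gives
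$$
\partial_t\phi(t_0,x_0)\,t+D\phi(t_0,x_0)\cdot(x-y)\ge0\qquad\text{on }\cE .
$$
If $D\phi(t_0,x_0)=0$, Lemma~\ref{lem:contact}(i) shows that $\partial_t\phi(t_0,x_0)\le0$. Otherwise,
Lemma~\ref{lem:contact}(ii) shows that $(-\widehat{D\phi},\partial_t\phi/|D\phi|)\in\cA^+$. In both cases,
$\bar u$ satisfies the subsolution inequality for \eqref{eq:eff}.

The same argument applied to $-u^\eps$ shows that the relaxed lower limit $\underline u$ is a supersolution
of \eqref{eq:eff}. Approximating $u_0$ from above and from below by $C_b^2$ functions, we deduce from (P1)
and (P2) that $\bar u(0,\cdot)=\underline u(0,\cdot)=u_0$. The Hamiltonian in \eqref{eq:eff} is a continuous
function of $Du$ alone, so the classical comparison principle \cite{cil} gives $\bar u\le\underline u$. Thus
$c$ homogenizes, a contradiction.
\medskip

\emph{Step 2: separation.} Let $\cE$ and $\cK$ be associated with $(e,v)$ and $(e,v')$. Then $v>v'\ge a$, and
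the first part of \eqref{tipwall} follows. Fix $t,\tau\le0$ and $z\in\ell\Z^N$. Since $v>v'$, the sets
$E_{t-r}$ and $K_{\tau-r}+z$ are separated by a slab of width $1$ when $r$ is large. So a Lipschitz function
fits between $\un_{E_{t-r}}$ and $1-\un_{K_{\tau-r}+z}$. By (P2), $E_t$ and $K_\tau+z$ are disjoint. Hence
$S\cap K=\emptyset$.

Finally, $\R\times F$ is the closure of a union of translates of $\cK$. By (P3), it is a $(-c)$-subflow, and
Lemma~\ref{lem:contact}(iii) gives the second part of \eqref{tipwall}.
\end{proof}

\subsection{A lower bound on the critical contrast}

The next lemma says that, where one of the sets $S$ and $K$ is flat, the other one leaves a whole ball free.

\begin{lem}[Free balls]\label{lem:ball}
There is $\vartheta=\vartheta(N,\alpha)\in(0,\frac18]$ with the following property. Let $A'$ be a closed set
that misses an open ball $U$ of radius $\rho$. Let $x\in A'\cap\partial U$ satisfy
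$H[x,A']\le2\rho^{-\alpha}$. In the setting of Proposition~\ref{prop:alt}, assume that $A=K$, or that $A=S$
and $b\le\rho^{-\alpha}$. If $A\cap A'=\emptyset$, then $A$ misses a closed ball of radius $\vartheta\rho$
contained in $B_\rho(x)$.

If $N=2$ and $\alpha\ge\frac12$, one can take $\vartheta\ge C^{-1}(1-\alpha)^{10}$.
\end{lem}
\begin{proof}
With $C_N\ge1$ large and depending only on $N$, we set
$$
\lambda=\min\Big\{1,\Big(\frac{\gamma|B_1|}{12}\Big)^{1/\alpha}\Big\},\quad
\eta_0=\frac{|B_1|\lambda^N}4,\quad \eta_1=\frac{\eta_0}{C_N},\quad
\vartheta=\frac18\min\Big\{1,\Big(\frac{\gamma\eta_1}{3\cdot2^N}\Big)^{1/\alpha}\Big\}.
$$
The last assertion follows from these formulas, since $1/\alpha\le2$.

Let $r=4\vartheta\rho$, and let $B'$ be the open ball of radius $r$ externally tangent to $U$ at $x$. Then
$B'\subset U^c\cap B_{2r}(x)\subset B_\rho(x)$. By \eqref{mono}, we have
$\nu((U^c\setminus A')-x)\le3\rho^{-\alpha}$. Hence
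$$
|A\cap B'|\le|B'\setminus A'|\le3\gamma^{-1}\rho^{-\alpha}(2r)^{N+\alpha}\le\eta_1r^N .
$$
If $C_N$ is large, the weak $L^1$ bound for the maximal function of $\un_{A\cap B'}$ provides a point
$z\notin A$, at distance less than $r/2$ from the center of $B'$, such that
\begin{equation}\label{maxf}
|A\cap B_{2\varrho}(z)|\le\eta_0\varrho^N\qquad\text{for all }\varrho\le r/4 .
\end{equation}

Assume that $A$ meets $\overline{B_{r/4}(z)}$. Then $\cE$, or a translate of $\cK$, meets this ball at some
time $t^*$. In both cases the force of the subflow is at most $r^{-\alpha}$. Let a ball centered at $z$ grow
from a point with speed $r^{-\alpha}$, so that it has radius $r/4$ at time $t^*$. The first contact provides
$\varrho\in(0,r/4]$, a closed set $A''\subset A\setminus B_\varrho(z)$ and a point
$x'\in A''\cap\partial B_\varrho(z)$ such that $H[x',A'']\le2r^{-\alpha}$.

On the other hand, $B_\varrho(z)^c$ contains one half of the ball $B_{\lambda\varrho}(x')$. This half-ball has
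measure $2\eta_0\varrho^N$ and lies in $B_{2\varrho}(z)$. By \eqref{mono} and \eqref{maxf},
$$
H[x',A'']\ge-\varrho^{-\alpha}+\gamma\,\eta_0\varrho^N(\lambda\varrho)^{-N-\alpha}\ge2\varrho^{-\alpha}>2r^{-\alpha}.
$$
This contradiction shows that $A$ misses $\overline{B_{r/4}(z)}$.
\end{proof}

\begin{thm}[Small contrasts]\label{thm:small}
For all $N\ge2$ and $\alpha\in(0,1)$, we have $\Theta_N(\alpha)\ge1+2\vartheta^\alpha>1$.
\end{thm}
\begin{proof}
Assume that $c$ does not homogenize, and apply Proposition~\ref{prop:alt}. By \eqref{tipwall}, $b>a$. Define
$\rho$ by $2\rho^{-\alpha}=b-a$. Since $E_0$ lies in a half-space whose boundary contains $y$,
Lemma~\ref{lem:ball} applies with $A'=E_0$, $x=y$ and $A=K$. Hence $F$ misses an open ball of radius
$\vartheta\rho$. Translate this ball until it touches the non-empty closed set $F$ at a point $x'$. Then
$$
-a\ge H[x',F]\ge-(\vartheta\rho)^{-\alpha}=-\frac{b-a}{2\vartheta^\alpha}. \qedhere
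$$
\end{proof}

\section{The critical contrast in the plane}\label{sec:plane}

From now on, $N=2$.

\begin{thm}[Sharp asymptotics]\label{thm:plane}
We have $(1-\alpha)\Theta_2(\alpha)\to1$ as $\alpha\to1$.
\end{thm}

\begin{cor}[Planar homogenization]
For every $\delta>0$, there is $\alpha_\delta<1$ such that, if $\alpha>\alpha_\delta$, every force satisfying
(A1) and
$$
\frac{\max c}{\min c}\le\frac{1-\delta}{1-\alpha}
$$
homogenizes. In particular, any given force satisfying (A1) homogenizes for $\alpha$ close enough to $1$.
\end{cor}

\subsection{Proof of the theorem}

Consider a force that does not homogenize, and the objects $\cE,\cK,y,S,K,F$ of Proposition~\ref{prop:alt}.
The change of variables $u(t,x)\mapsto u(\lambda^{1+\alpha}t,\lambda x)$ replaces $c(x)$ with
$\lambda^\alpha c(\lambda x)$. We may therefore assume that $b=1$. We set $\theta=(1-\alpha)^{22}$, and we call
a point $p$ a \emph{pin} if $B_\theta(p)\cap S=\emptyset$.

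We need three lemmas, which are proved in Subsection~\ref{sec:fences}. In them, ``$\alpha$ close to $1$'' is
uniform with respect to the force.

\begin{lem}[Existence of pins]\label{lem:pins}
If $\alpha$ is close to $1$, every point of $F$ is within distance $4(1-\alpha)$ of a pin.
\end{lem}

\begin{lem}[Long curves avoiding the pins]\label{lem:path}
There is an absolute constant $d>0$ such that, if $\alpha$ is close to $1$, there are polygonal curves of
arbitrarily large diameter at distance at least $d$ from every pin.
\end{lem}

Limits of closed sets are understood in the sense of Kuratowski. Every sequence of closed subsets of the
plane has a convergent subsequence, whose limit may be empty.

\begin{lem}[Limit configurations]\label{lem:limit}
Consider a sequence of configurations as above, each moved by a rigid motion. Assume that $\alpha_j\to1$ and
$F_j\to F_\infty$. Let $Q$ be a connected component of $F_\infty^c$.
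\begin{itemize}
\item[(i)] The set $Q$ is convex.
\item[(ii)] If $Q$ is a strip of half-width less than $1$, then each point of $Q$ is a pin of the $j$-th
configuration for $j$ large.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Theorem~\ref{thm:fail} and \eqref{hgamma} give $\limsup(1-\alpha)\Theta_2(\alpha)\le1$. For the converse,
consider forces that do not homogenize, with $\alpha_j\to1$ and $b_j=1$. We must prove that
\begin{equation}\label{goal}
\limsup_j\frac{a_j}{1-\alpha_j}\le1 .
\end{equation}
We may assume that this upper limit is a limit, so that we can pass freely to subsequences.
\medskip

\emph{Step 1: choice of a contact point.} We drop the index $j$ in this step. Let $R>2\ell$ satisfy
$R^{-\alpha}\le(1-\alpha)^2$. After a rigid motion, Lemma~\ref{lem:path} provides a polygonal curve $\Gamma$ in
the strip $\Sigma=\{|x_1|\le4R\}$ which joins its two sides and stays at distance at least $d$ from the pins.
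By Lemma~\ref{lem:pins}, $\dist(\Gamma,F)\ge d/2$ for $j$ large.

Let $\Sigma^+$ be the component of $\Sigma\setminus\Gamma$ that contains the points with $x_2$ large. The
coordinate $x_2$ is bounded from below on $\Sigma^+$, and $F\cap\Sigma^+$ is closed. By periodicity, $F$ meets
every disc of radius $\ell$. Therefore the function
$$
\Phi(x)=x_2-R\log\cos(x_1/R)
$$
attains a minimum on $F\cap\Sigma^+\cap\{|x_1|<\pi R/2\}$, at some point $z$. The convex set
$\{\Phi<\Phi(z)\}$ has boundary curvature at most $1/R$. By Blaschke's rolling theorem, it contains an open
disc $U$ of radius $R$ with $z\in\partial U$. We have
\begin{equation}\label{free}
F\cap\Sigma^+\cap U=\emptyset,\qquad B_R(z)\subset\Sigma,\qquad B_{d/2}(z)\subset\Sigma^+ .
\end{equation}
We make a second rigid motion, after which $z=0$ and $U$ is centered at $(0,-R)$. By \eqref{tipwall},
\eqref{defH} and \eqref{free},
\begin{equation}\label{abound}
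a\le-H[0,F]\le\nu\big(F\cap\{x_2<0\}\big)\le R^{-\alpha}+\nu\big((F\cap\{x_2<0\})\setminus B_{d/2}\big).
\end{equation}

\emph{Step 2: the limit contains a wide free strip.} Note that $R_j\to+\infty$. Along a subsequence,
$F_j\to F_\infty$ and $\Gamma_j\to\Gamma_\infty$. We have $0\in F_\infty$, and $\Gamma_\infty$ stays at
distance at least $d/2$ from $F_\infty$. Let $X$ be the component of $\Gamma_\infty^c$ that contains $0$. By
\eqref{free}, every compact subset of $X\cap\{x_2<0\}$ lies in $\Sigma_j^+\cap U_j$ for $j$ large. Hence
\begin{equation}\label{Xfree}
F_\infty\cap X\cap\{x_2<0\}=\emptyset .
\end{equation}

Let $Q$ be the component of $F_\infty^c$ that contains the half-disc $B_{d/2}\cap\{x_2<0\}$. It is convex by
Lemma~\ref{lem:limit}(i), and $0\notin Q$. Thus $Q\subset\{x_2<0\}$, and $I=\partial Q\cap\{x_2=0\}$ is a closed
interval that contains $0$ and lies in $F_\infty$. The $d/2$-neighbourhood of $I$ is connected and misses
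$\Gamma_\infty$, so it lies in $X$. By \eqref{Xfree}, for each $p\in I$, the lower half of $B_{d/2}(p)$ misses
$F_\infty$. It is therefore contained in $Q$. Hence $I$ is also open in the line $\{x_2=0\}$, and it is the
whole line. By convexity,
$$
Q=\{-2r<x_2<0\}\qquad\text{for some } r\in(0,+\infty].
$$

Assume that $r<1$. By Lemma~\ref{lem:limit}(ii), $Q$ misses $\Gamma_\infty$. So does
$\partial Q\subset F_\infty$. Hence $\overline Q\subset X$. The line $\{x_2=-2r\}$ then lies in
$F_\infty\cap X$, which contradicts \eqref{Xfree}. Thus $r\ge1$.
\medskip

\emph{Step 3: conclusion.} We have $\limsup_j\un_{F_j}\le\un_{F_\infty}$ pointwise, and
$F_\infty\cap\{x_2<0\}\subset\{x_2\le-2\}$. Divide \eqref{abound} by $1-\alpha_j$. By \eqref{hgamma} and
dominated convergence outside $B_{d/2}$,
$$
\limsup_j\frac{a_j}{1-\alpha_j}\le\int_{\{x_2\le-2\}}\frac{dx}{|x|^3}=1 .
$$
This is \eqref{goal}.
\end{proof}

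\subsection{Pins and fences}\label{sec:fences}

\begin{proof}[Proof of Lemma~\ref{lem:pins}]
Let $\rho=1-\alpha$. It is enough to find a pin within distance $3\rho$ of each $q\in K$. If $S$ misses
$B_\rho(q)$, then $q$ is a pin. Otherwise, by \eqref{head}, there is a first contact of $\cE$ with this disc,
at some $(t_0,x)$. By \eqref{first}, $H[x,E_{t_0}]\le1\le2\rho^{-\alpha}$. By Lemma~\ref{lem:ball}, $K$ misses
a closed disc of radius $\vartheta\rho$ contained in $B_{2\rho}(q)$.

Some translate $\cK'$ of $\cK$ by a lattice vector contains $q$ at some time $t^*$. Move the free disc along a
segment with speed $a$, so that its center reaches $q$ at time $t^*$. At the first contact $(t_1,x')$ with
$\cK'$, we have $x'\in\overline{B_{2\rho}(q)}$ and $H[x',K'_{t_1}]\le-c(x')+a\le0$. We apply
Lemma~\ref{lem:ball} again, with $A'=K'_{t_1}$, $A=S$ and the radius $\vartheta\rho$. It shows that $S$ misses
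a disc of radius $\vartheta^2\rho$ contained in $B_{3\rho}(q)$. Its center is a pin, since
$\vartheta^2\rho\ge C^{-1}(1-\alpha)^{21}\ge\theta$ for $\alpha$ close to $1$.
\end{proof}

We next build barriers that rest on pins. Let $p\ne q$, $l=|p-q|$ and $\tau=(q-p)/l$. A \emph{lens} with tips
$p,q$ and profile $g$ is the convex set
$$
L=\{p+\xi\tau+\zeta\tau^\perp:\ 0\le\xi\le l,\ |\zeta|\le g(\xi)\},
$$
where $g\in C^1([0,l])$ is concave, smooth in $(0,l)$ and zero at the endpoints. In what follows, the
curvature of $\partial L$ is the classical one. We fix $\beta=1/50$.

\begin{defi}[Fences]
A \emph{fence} with constant $m\in(0,\frac12)$ is a finite family of lenses whose tips are pins, with the
following two properties. Let $L$ be one of the lenses, and let $x\in\partial L$ be at distance $r>0$ from the
nearer tip of $L$. Then:
\begin{itemize}
\item[(F1)] $r\le1/(2m)$, and the curvature of $\partial L$ at $x$ is at least
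$\max(1+m,\,2m\,r^{\beta-1})$;
\item[(F2)] $B_{mr}(x)$ meets no other lens, and $B_{mr}(x)\setminus L$ is connected.
\end{itemize}
\end{defi}

\begin{lem}[Fences are barriers]\label{lem:fence}
For each $m$, there is $\alpha_m<1$ such that the following holds for $\alpha>\alpha_m$. If $\Omega$ is a
bounded component of the complement of a fence with constant $m$, then $S\cap\Omega=\emptyset$.
\end{lem}
\begin{proof}
If not, by \eqref{head}, there is a first contact $(t_0,x)$ of $\cE$ with $\Omega$. The point $x$ lies on the
boundary of a lens $L$. As $x\in S$, its distance $r$ to the nearer tip is at least $\theta$. By (F2),
$B_{mr}(x)\setminus L\subset\Omega$. Hence $E_t\cap B_{mr}(x)\subset L$ for $t\le t_0$.

Let $k=\max(1+m,\,m\,r^{\beta-1})$. By (F1), we have $mr\le1/k$, and the curvature of $\partial L$ is at least
$k$ in $\overline{B_{mr}(x)}$. So the convex body $L\cap\overline{B_{mr}(x)}$ is bounded by arcs of curvature
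at least $k$. By Blaschke's rolling theorem, it lies in a closed disc of radius $1/k$ whose boundary contains
$x$. Lemma~\ref{lem:contact}(iii) and \eqref{mono} now give
$$
1\ge H[x,E_{t_0}]\ge k^\alpha-C(1-\alpha)(mr)^{-\alpha}.
$$
Since $(mr)^{-1}\le k\,m^{-2}r^{-\beta}\le k\,m^{-2}\theta^{-\beta}$, we obtain
$$
1\ge k^\alpha\big(1-Cm^{-2}(1-\alpha)^{1-22\beta}\big).
$$
This is impossible for $\alpha$ close to $1$, because $k\ge1+m$ and $22\beta<1$.
\end{proof}

For $\mu\in(0,1]$, we use the \emph{thin profile}
$$
g_\mu(\xi)=\mu\,l\,\Big(1-(\xi/l)^{1+\beta}-(1-\xi/l)^{1+\beta}\Big).
$$
It satisfies $|g_\mu'|\le2\mu$ and $C^{-1}\mu\min(\xi,l-\xi)\le g_\mu(\xi)\le\mu l$. At distance $r$ from the
nearer tip, the corresponding lens has curvature at least
\begin{equation}\label{thin}
C^{-1}\mu\,l^{-\beta}r^{\beta-1}\ge C^{-1}\mu/l .
\end{equation}
Thin lenses thus satisfy (F1) as soon as they are short enough.

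To check (F2), we place lenses on the sides of a closed polygon. Assume that non-adjacent lenses are at
positive distance, and that adjacent lenses lie in two closed sectors which meet only at the common tip. Then
(F2) holds for small $m$. The admissible values of $m$ depend only on these distances, on the angles between
the sectors, and on upper and lower bounds for the lengths and the tip angles of the lenses.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\mu=1/100$. By \eqref{thin}, we can fix $d>0$ such that thin lenses of length $l\le4d$ have curvature at
least $2$. Let $P$ be a maximal set of pins with mutual distances at least $d$, and let
$Z=\bigcup_{p\in P}\overline{B_{2d}(p)}$. The points of the open set $Z^c$ are at distance at least $d$ from
every pin. We assume that the components of $Z^c$ have uniformly bounded diameter, and we look for a
contradiction.

Let $W$ be the union of $B_{100d}(y)$ and of the components of $Z^c$ that meet this disc. The set $W$ is open
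and bounded, and $\partial W\subset Z\setminus B_{100d}(y)$. Hence finitely many of the discs that form $Z$,
with centers outside $B_{98d}(y)$, separate $y$ from infinity. Their union contains a Jordan curve around $y$.
Joining the centers of the successive discs met by this curve, we get a closed polygon with vertices in
$P\setminus B_{98d}(y)$, with sides of length at most $4d$, and with odd winding number around $y$.

Among all such polygons, choose one with the fewest vertices. It has more than four of them, since it winds
around $y$ at distance at least $96d$. Two non-consecutive vertices are at distance greater than $4d$.
Indeed, otherwise we could split the polygon into two polygons with fewer vertices, one of which has odd
winding number. This has the following consequences.
\begin{itemize}
\item The sides have length in $[d,4d]$. The angle at each vertex exceeds $\pi/3$, because it faces the
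longest side of the triangle formed with the two neighbours.
\item Two non-adjacent sides $[p,q]$ and $[p',q']$ are disjoint. If not, we would have
$|p-p'|+|q-q'|\le8d$ and $|p-q'|+|q-p'|\le8d$. Three vertices would then be pairwise consecutive, which is
impossible.
\item A vertex is at distance at least $d/2$ from each side of which it is not an endpoint. Indeed, either it
is farther than $4d$ from both endpoints, or it is a neighbour of one of them and the angle bound applies.
Hence non-adjacent sides are at distance at least $d/2$.
\end{itemize}
We put a thin lens on each side. These lenses stay within $d/25$ of the sides, and their slopes are at most
$1/50$. They form a fence whose constant is absolute. The point $y$ lies in a bounded component of its
complement. Since $y\in S$, this contradicts Lemma~\ref{lem:fence} when $\alpha$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
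(i) Assume that $Q$ is not convex. Take two points of $Q$ whose segment leaves $Q$, and join them by a
polygonal path in $Q$ with the fewest vertices. Three consecutive vertices form a triangle which has two sides
in $Q$ and whose third side meets $F_\infty$. Extending the first two sides slightly, we obtain a closed
triangle $T$ which has two sides in $Q$ and a point $x^*\in F_\infty$ in its interior.

Choose coordinates such that the third side of $T$ lies on $\{x_2=0\}$ and $x_2^*>0$. For small $\delta>0$,
the function $\Psi(x)=x_2+\delta|x|^2$ is less than $\Psi(x^*)$ on this side. So, for $j$ large, $\Psi$
attains its maximum over $F_j\cap T$ at a point $x_j$ such that $B_\rho(x_j)\subset T$, with $\rho>0$
independent of $j$. In $B_\rho(x_j)$, the set $F_j$ is contained in the disc $\{\Psi\le\Psi(x_j)\}$, whose
radius is bounded by some $R$ independent of $j$. By \eqref{tipwall} and \eqref{mono},
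$$
0>H[x_j,F_j]\ge R^{-\alpha_j}-C(1-\alpha_j)\rho^{-\alpha_j}.
$$
This is false for $j$ large.
\medskip

(ii) Choose coordinates such that $Q=\{|x_2|<r_0\}$, with $r_0<1$, and such that the given point $x\in Q$
satisfies $x_1=0$. We build a fence on the boundary of the rectangle $[-2,2]\times[-r_0,r_0]$.

Fix $r_1\in(r_0,1)$. On each vertical side, we put the lens with profile $g_0+g_\mu$, where $g_0$ is the minor
circular arc of radius $r_1$ over this side. Its curvature is at least
$$
(1-C\mu)/r_1+c_1\mu\,r^{\beta-1},
$$
with $c_1=c_1(r_0,r_1)>0$. Its half-angle at the tips is at most $\arcsin(r_0/r_1)+2\mu$. We fix $\mu$ so
small that $(1-C\mu)/r_1>1$ and $\arcsin(r_0/r_1)+5\mu<\pi/2$.

We then divide the horizontal sides into equal segments, and we put a thin lens with the same $\mu$ on each of
them. If the segments are short enough, these lenses have curvature at least $2$, they miss $x$, and those of
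the upper side miss those of the lower side. Seen from a corner, the lenses of the adjacent horizontal side lie
in a sector of half-angle $2\mu$. This sector meets the sector containing the vertical lens only at the
corner. Hence (F1) and (F2) hold for some $m>0$, and $x$ lies in a bounded component of the complement of the
lenses.

All the tips belong to $\partial Q\subset F_\infty$. By Lemma~\ref{lem:pins}, each of them is a limit of pins of
the $j$-th configuration. We repeat the construction with these pins as tips. For $j$ large, we get a fence
with a constant independent of $j$, which encloses a fixed disc centered at $x$. By Lemma~\ref{lem:fence},
this disc misses $S_j$ for $j$ large. Hence $x$ is a pin.
\end{proof}

\end{document}
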